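\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\Ut}{\tilde U}
\newcommand{\Oa}{O_{\mathrm{all}}}
\newcommand{\Oh}{O_{\mathrm{hor}}}
\newcommand{\Oe}{O_{\mathrm{Els}}}
\newcommand{\Ol}{O_{\mathrm{line}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{system}[theorem]{System}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of abridged data assimilation for the 2D MHD]
{A short proof of convergence for full and abridged continuous data
assimilation for the 2D magnetohydrodynamic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biswas, Hudson, Larios and Pei studied three nudging algorithms for the
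periodic 2D magnetohydrodynamic (MHD) equations, which observe all
components, the horizontal components, or one Els\"asser variable. We
prove exponential convergence in $L^2$ and $H^1$ for all three by one
short argument: the unobserved part of the error transports only
observed quantities. Their theorems for full observations, and their
one-component theorem for general (type 2) interpolants, are recovered
at full strength and under weaker hypotheses. For abridged observations
with type 1 interpolants we obtain a threshold for the nudging parameter
that is exponential in the Grashof number. We do not obtain the
polynomial threshold stated for that case, and we show that its original
derivation has a gap. A polynomial threshold does hold if the horizontal
data are supplemented by line averages.
\end{abstract}
\maketitle

\section{Introduction}

A forecast for an electrically conducting fluid has to start from
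incomplete information, since measurements are coarse and may miss some
components of the velocity and magnetic fields altogether. Continuous
data assimilation compensates by feeding the measurements into the model
while it runs.

Azouani, Olson and Titi \cite{AOT} proved that a simple feedback term
achieves this for the 2D Navier--Stokes equations. Farhat, Lunasin and
Titi \cite{FLT} showed that one velocity component is enough, and
Biswas, Hudson, Larios and Pei \cite{BHLP} carried both ideas over to
the MHD equations; see \cite{HJ} for computations. The one-component
proofs in \cite{FLT,BHLP} expand the nonlinear term into scalar
integrals and apply the logarithmic inequalities of Titi \cite{Titi} to
them one at a time. Gantumur \cite{Gan} recently extended that method to
variable directions of observation for the Navier--Stokes equations,
leaving type 2 interpolants aside. Abstract frameworks for nudging
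appear in \cite{DHPZ,BDHPZ}, the latter with an application to MHD.

This note gives a shorter route to the convergence theorems of
\cite{BHLP}, which we cite in the numbering of the arXiv version. One
algebraic observation (Lemma \ref{lem structure}) and two energy
inequalities (Lemma \ref{lem energy}) serve for all the algorithms, both
norms and both types of interpolant. We need no componentwise trilinear
estimates, no Brezis--Gallouet or Titi inequality, and no uniform $H^2$
bound on the reference solution. No result of \cite{BHLP} is used. The
outcome is as follows.

\begin{itemize}
\item Theorem \ref{thm all} contains \cite[Theorems 3.1 and 3.4]{BHLP},
on full observations.
\item Theorem \ref{thm T2} contains \cite[Theorem 3.8]{BHLP}, on
one-component observations with type 2 interpolants. It also covers the
other two algorithms.
\item Theorem \ref{thm abridged} gives the conclusions of
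\cite[Theorems 3.2, 3.3, 3.5 and 3.6]{BHLP}, on abridged observations
with type 1 interpolants, but \emph{not under the printed hypothesis}.
In terms of the Grashof number $G$ alone, it needs a nudging parameter
of order $G^2e^{KG^2}$ instead of $G^6$. Remark \ref{rem gap} explains
why the original argument does not yield $G^6$ either.
\item Theorem \ref{thm line} shows that order $G^4$ suffices for a
slightly enlarged one-component algorithm.
\end{itemize}

Several ingredients are borrowed. The treatment of the feedback term and
the $L^2$ argument for full observations are those of \cite{AOT}. Using
incompressibility and integration by parts to expose the observed
component is the idea of \cite{FLT}. The Els\"asser formulation of the
algorithms, and a continuity argument for type 2 interpolants, come from
\cite{BHLP}. A common smoothing step from $L^2$ to $H^1$ is also used in
\cite{Gan}, where it is noted that type 2 data call for a mixed energy
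analysis. Weighted sums of $L^2$ and $H^1$ norms occur elsewhere in data
assimilation, for instance in \cite{Haw}, and optimizing a Lebesgue
exponent goes back at least to Yudovich \cite{Yud}. What we add is the
common formulation in Lemma \ref{lem structure}, and the deduction of
the type 2 theorem from the $L^2$ estimate.

\subsection{Background on Data Assimilation}
Measurements at resolution $h$ are modeled by a linear operator $I_h$,
applied componentwise. It is of \emph{type 1} if
\begin{equation}\label{I1}
\n{\varphi-I_h\varphi}\le c_1h\n{\nabla\varphi},\qquad \varphi\in H^1,
\end{equation}
and of \emph{type 2} if
\begin{equation}\label{I2}
\n{\varphi-I_h\varphi}\le c_2h\n{\nabla\varphi}+c_3h^2\n{\Delta\varphi},
\qquad \varphi\in H^2.
\end{equation}
Here $\n{\cdot}$ is the $L^2$ norm. Fourier truncations and cell
averages are of type 1, and nodal interpolation is of type 2 \cite{AOT}.
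Nudging adds to the model $\mu$ times the interpolated difference
between the data and the computed state.

\subsection{Background on the MHD Equations}
On $\Omega=\mathbb R^2/\mathbb Z^2$, the divergence-free, mean-zero
velocity $u$ and magnetic field $b$ obey
\begin{align*}
\partial_tu-\tfrac1{Re}\Delta u+(u\cdot\nabla)u-(b\cdot\nabla)b
 &=-\nabla P+f_1,\\
\partial_tb-\tfrac1{Rm}\Delta b+(u\cdot\nabla)b-(b\cdot\nabla)u&=g_1,
\end{align*}
with $f_1,g_1\in L^\infty(0,\infty;L^2)$. Data in $H^1$ give a unique
global strong solution, meaning one in
$L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$ for every $T$ \cite{ST}. Put
\[
\alpha=\tfrac12\left(\tfrac1{Re}+\tfrac1{Rm}\right),\qquad
\beta=\tfrac12\left(\tfrac1{Re}-\tfrac1{Rm}\right),\qquad
\nu=\alpha-|\beta|>0,
\]
and $F=(f,g)=(f_1+g_1,f_1-g_1)$. The Grashof number of \cite{BHLP} is
\[
G=\frac1{\pi^2\nu^2}\limsup_{t\to\infty}\max\{\n{f+g},\n{f-g}\}.
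\]
By the parallelogram law, $\limsup_{t\to\infty}\n{F}\le\pi^2\nu^2G$.

\section{Preliminaries}

\subsection*{Notation}
Let $H$ be the space of pairs of divergence-free, mean-zero $L^2$ vector
fields, let $\Pi$ be the orthogonal projection onto $H$, and let
$V=H\cap H^1$. We write $\ip\cdot\cdot$ for the $L^2$ inner product and
$\n{\cdot}_p$ for the $L^p$ norm. The letters $C,K,K_0,K_1$ denote
absolute constants, and $C$ may change from line to line.

\subsection*{Inequalities}
For periodic $\varphi$ of mean zero we use the inequalities of
Poincar\'e, Ladyzhenskaya and Agmon (see \cite{Temam}):
\[
2\pi\n\varphi\le\n{\nabla\varphi},\qquad
\n\varphi_4^2\le C\n\varphi\n{\nabla\varphi},\qquad
\n\varphi_\infty^2\le C\n\varphi\n{\Delta\varphi}.
\]
As in \cite{BHLP}, $c_L$ denotes the Ladyzhenskaya constant for
divergence-free fields. We also use the Sobolev inequality
\begin{equation}\label{Sob}
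\n\varphi_p\le C\sqrt p\,\n{\nabla\varphi},\qquad 4\le p<\infty.
\end{equation}
It follows from the Hausdorff--Young and H\"older inequalities, because
$\sum_{k\in\mathbb Z^2\setminus0}|k|^{-r}\le Cp$ when
$\frac1r=\frac12-\frac1p$. Finally, if $\xi'\le a\xi+d$ with
$\xi,a,d\ge0$, then
\begin{equation}\label{UG}
\xi(t+1)\le\Big(\int_t^{t+1}(\xi+d)\Big)\exp\Big(\int_t^{t+1}a\Big).
\end{equation}
This is the uniform Gr\"onwall lemma: apply Gr\"onwall's inequality on
$[s,t+1]$ and average over $s\in[t,t+1]$.

\subsection*{The systems}
We collect the Els\"asser variables in $U=(v,w)=(u+b,u-b)$. For pairs of
vector fields $X=(\eta,\zeta)$ and $W=(\eta',\zeta')$, set
\[
AX=-\Delta(\alpha\eta+\beta\zeta,\ \beta\eta+\alpha\zeta),\qquad
B(X,W)=\big((\zeta\cdot\nabla)\eta',\ (\eta\cdot\nabla)\zeta'\big).
\]
The MHD equations become
\begin{equation}\label{MHD}
\partial_tU+AU+\Pi B(U,U)=\Pi F.
\end{equation}
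We have $\ip{AX}X\ge\nu\n{\nabla X}^2$ and
$\ip{AX}{-\Delta X}\ge\nu\n{\Delta X}^2$. For $X\in V$ the operator
$B(X,\cdot)$ is skew-symmetric, and therefore
\begin{equation}\label{commutator}
\ip{B(X,W)}{\Delta W}=-\sum_{j=1}^2\ip{B(\partial_jX,W)}{\partial_jW},
\qquad W\in H^2.
\end{equation}

The observed part of $U$ is $OU$, where $O$ is one of
\begin{equation}\label{obs}
\Oa U=(v,w),\qquad \Oh U=(v_1e_1,w_1e_1),\qquad \Oe U=(v,0).
\end{equation}
For Theorem \ref{thm line} we also allow
\[
\Ol U=\Oh U+(\bar v_2e_2,\bar w_2e_2),\qquad
\bar\varphi(x_1)=\int_0^1\varphi(x_1,x_2)\,dx_2 .
\]
All four are orthogonal projections in $L^2$ that commute with
derivatives.

\begin{system}\label{sys DA}
Given a strong solution $U$ of \eqref{MHD}, $\mu>0$ and $\Ut_0\in V$,
find $\Ut$ with values in $V$ such that
\[
\partial_t\Ut+A\Ut+\Pi B(\Ut,\Ut)=\Pi F+\mu\,\Pi OI_hO(U-\Ut),
\qquad \Ut(0)=\Ut_0 .
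\]
\end{system}

For the choices \eqref{obs} we have $OI_hO=I_hO$, and these are the
three algorithms of \cite{BHLP}. The projection $\Pi$ accounts for the
pressures and for the usual convention \cite{AOT,FLT} that the feedback
has mean zero. We say that System \ref{sys DA} \emph{synchronizes} if it
has a unique global strong solution and $U-\Ut\to0$ exponentially in
$H^1$, hence also in $L^2$.

\section{Statements of the Results}

\subsection{Results for Type 1 Interpolants}
In this subsection $\Ut_0\in V$ is arbitrary, $I_h$ satisfies
\eqref{I1}, and
\begin{equation}\label{h1}
\mu c_1^2h^2\le\nu .
\end{equation}

\begin{theorem}\label{thm all}
If $O=\Oa$ and $\mu>\frac{\pi^2}4c_L^2\,\nu G^2$, then System
\ref{sys DA} synchronizes.
\end{theorem}

The threshold in \cite[Theorems 3.1 and 3.4]{BHLP} is
$\pi^2(c_L^4+\nu^4)G^2/\nu\ge2\pi^2c_L^2\nu G^2$, and the conditions on
$h$ there imply \eqref{h1}. Both theorems therefore follow.

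\begin{theorem}\label{thm abridged}
Let $O=\Oh$ or $O=\Oe$, and let $m>0$ be such that
$\n{\nabla U(t)}\le\nu m$ for all large $t$. If
\[
\mu\ge K_0\,\nu m^2(1+\ln^+m),
\]
then System \ref{sys DA} synchronizes. In particular,
$\mu>K\nu G^2e^{KG^2}$ suffices for every reference solution.
\end{theorem}

\begin{theorem}\label{thm line}
If $O=\Ol$ and $\mu>c_L^4\,\nu G^4$, then System \ref{sys DA}
synchronizes.
\end{theorem}

\begin{remark}\label{rem gap}
Theorems 3.2 and 3.3 of \cite{BHLP}, and the $H^1$ versions deduced from
them, state thresholds of order $G^6$ for $\Oh$ and $\Oe$. Both proofs
reach an inequality $Y'+\psi Y\le0$ with $\psi=\min\{\psi_1,\psi_2\}$,
and then check that $\psi_1$ and $\psi_2$ have positive time averages.
The Gr\"onwall lemma invoked there requires a positive average of
$\psi$, which does not follow.

Nor does it follow from the bounds on $Z=\n{\nabla U}^2$ used in those
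proofs. For $\nu=1$ these read
\begin{equation}\label{their bounds}
\int_t^{t+T}Z\le(1+\pi^2T)G^2,\qquad Z\le10\pi^2G^2e^{C_*G^4},
\end{equation}
with $C_*=\frac{81}4c_L^8$. In both proofs $\psi\le8\pi^2$ always, and
$\psi\le\mu-\kappa Z$ when $Z$ is large, with an absolute $\kappa>0$.
The function $Z$ that equals $G^2e^{C_*G^4}$ on the intervals
$[n,n+e^{-C_*G^4}]$, $n\in\mathbb N$, and vanishes elsewhere satisfies
\eqref{their bounds}. For this $Z$, the average of $\psi$ is at most
\[
8\pi^2+\mu e^{-C_*G^4}-\kappa G^2,
\]
which is negative for large $G$ if $\mu$ is polynomial in $G$. We do not
claim that such a $Z$ comes from a solution, so this refutes the
inference and not the statements.

If the pointwise bound on $Z$ is used in place of averaging, the
argument of \cite{BHLP} for $\Oh$ gives a threshold of order
$m^2\ln m$. This is the order in Theorem \ref{thm abridged}. With
\eqref{their bounds} it amounts to $G^6e^{C_*G^4}$.
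\end{remark}

\subsection{Results for Type 2 Interpolants}

\begin{theorem}\label{thm T2}
Let $O$ be any of the projections \eqref{obs}, and let $I_h$ satisfy
\eqref{I2}. Let $m>0$ be such that $\n{\nabla\Ut_0}\le\nu m$ and
$\n{\nabla U(t)}\le\nu m$ for all $t\ge0$. If $\mu\ge K\nu(m^2+m^4)$ and
\begin{equation}\label{h2}
2\mu h^2\max\{c_2^2,c_3\}\le\nu,
\end{equation}
then System \ref{sys DA} synchronizes.
\end{theorem}

The hypotheses of \cite[Theorem 3.8]{BHLP} give $\Ut_0=0$ and allow
$m^2=10\pi^2G^2e^{C_*G^4}$. Our threshold is then of order
$G^4e^{2C_*G^4}$. In particular the choice made there,
$\mu\sim G^{12}e^{2C_*G^4}$ and $h\sim G^{-6}e^{-C_*G^4}$, is admissible.

\section{Proofs of the Results}

Replacing $t,U,\Ut,F,A,\mu$ by
$\nu t,U/\nu,\Ut/\nu,F/\nu^2,A/\nu,\mu/\nu$, we may assume that $\nu=1$.
This does not change $G$, $m$ or $h$. Write $Z=\n{\nabla U}^2$. The
following standard bounds are proved in the appendix, together with
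existence and uniqueness for System \ref{sys DA}.

\begin{proposition}\label{prop bounds}
Every strong solution of \eqref{MHD} satisfies
\[
\limsup_{t\to\infty}\frac1t\int_0^tZ\le\frac{\pi^2}4G^2,\qquad
\limsup_{t\to\infty}Z(t)\le CG^2e^{CG^2}.
\]
\end{proposition}

The next lemma is the reason why abridged observations suffice.

\begin{lemma}\label{lem structure}
For each $O$ in \eqref{obs} there are bilinear maps
$L_1,L_2:\mathbb R^4\times\mathbb R^4\to\mathbb R^4$ such that,
pointwise, for all $X\in L^2$ and $W\in V$,
\begin{equation}\label{structure}
B(X,W)=B(OX,W)+\sum_{j=1}^2L_j(X,\partial_jOW).
\end{equation}
\end{lemma}

\begin{proof}
Let $X=(\eta,\zeta)$ and $W=(\eta',\zeta')$. For $\Oa$, $\Oe$ and $\Oh$
respectively, $B(X-OX,W)$ equals
\[
0,\qquad \big((\zeta\cdot\nabla)\eta',\,0\big),\qquad
\big(\zeta_2\,\partial_2\eta',\ \eta_2\,\partial_2\zeta'\big).
\]
The first two have the required form. So does the third, because a
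divergence-free field satisfies
$\partial_2\varphi=(\partial_2\varphi_1,-\partial_1\varphi_1)$.
\end{proof}

The error $E=U-\Ut=(\eta,\zeta)$ solves
\begin{equation}\label{error}
\partial_tE+AE+\Pi\big[B(E,U)+B(U,E)-B(E,E)\big]=-\mu\,\Pi OI_hOE .
\end{equation}
Set
\[
Y_0=\n E^2,\quad Y_1=\n{\nabla E}^2,\quad Y_2=\n{\Delta E}^2,\quad
N=\ip{B(E,U)}E,
\]
and note that $4\pi^2Y_0\le Y_1$ and $Y_1^2\le Y_0Y_2$. Let $\theta=0$
under \eqref{I1} and \eqref{h1}, and let $\theta=1$ under \eqref{I2} and
\eqref{h2}.

\begin{lemma}\label{lem energy}
There is $K_1\ge1$ such that, for all four choices of $O$, strong
solutions of \eqref{error} satisfy
\begin{align}
Y_0'+Y_1+\mu\n{OE}^2&\le2|N|+\frac\theta{2\mu}Y_2,\label{L2}\\
Y_1'+\tfrac14Y_2&\le K_1Z^2Y_0+(K_1Y_1-\mu)\n{\nabla OE}^2.\label{H1}
\end{align}
In particular,
\begin{equation}\label{H1 crude}
Y_1'+\tfrac14Y_2\le K_1(Z^2+Y_1)Y_1 .
\end{equation}
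\end{lemma}

\begin{proof}
By the conditions on $h$, the interpolation error $R=OE-I_hOE$ satisfies
\[
\mu\n R^2\le\n{\nabla OE}^2+\frac\theta{2\mu}Y_2 .
\]
Test \eqref{error} with $2E$. The last two terms in the bracket drop out
by skew-symmetry, and the feedback contributes
\[
-2\mu\n{OE}^2+2\mu\ip R{OE}\le-\mu\n{OE}^2+\mu\n R^2 .
\]
This gives \eqref{L2}. Now test with $-2\Delta E$. The term $AE$
contributes at least $2Y_2$ on the left, and the feedback contributes at
most
\[
-2\mu\n{\nabla OE}^2+\mu^2\n R^2+Y_2\le-\mu\n{\nabla OE}^2+\tfrac32Y_2
\]
on the right. By \eqref{commutator} and the inequalities of Agmon and
Ladyzhenskaya,
\begin{align*}
2|\ip{B(E,U)+B(U,E)}{\Delta E}|
&\le CZ^{1/2}\big(\n E_\infty\n{\Delta E}+\n{\nabla E}_4^2\big)\\
&\le CZ^{1/2}Y_0^{1/4}Y_2^{3/4}\le\tfrac18Y_2+CZ^2Y_0 .
\end{align*}
By \eqref{structure}, $|B(\partial_jE,E)|\le C|\nabla OE||\nabla E|$.
Hence \eqref{commutator} gives
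\[
2|\ip{B(E,E)}{\Delta E}|\le C\n{\nabla OE}\n{\nabla E}_4^2
\le\tfrac18Y_2+CY_1\n{\nabla OE}^2 .
\]
For $\Ol$, use this bound for $\Oh$ and
$\n{\nabla\Oh E}\le\n{\nabla\Ol E}$. Adding the estimates proves
\eqref{H1}.
\end{proof}

\begin{lemma}\label{lem N}
For $U,E\in V$,
\begin{equation}\label{Na}
2|N|\le\tfrac12Y_1+c_L^2ZY_0 .
\end{equation}
If $O$ is one of \eqref{obs} and $Z\le m^2$, then also
\begin{equation}\label{Nb}
2|N|\le\tfrac12Y_1+K_0\,m^2(1+\ln^+m)\n{OE}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The inequalities of H\"older and Ladyzhenskaya give
\[
2|N|\le(\n{\nabla v}+\n{\nabla w})\big(\n\eta_4^2+\n\zeta_4^2\big)
\le c_L\sqrt{2ZY_0Y_1},
\]
and \eqref{Na} follows. For \eqref{Nb}, write $N=-\ip{B(E,E)}U$, insert
\eqref{structure}, and integrate by parts once to take the derivative
off $OE$:
\[
N=-\ip{B(OE,E)}U+\sum_{j=1}^2
\Big(\ip{L_j(\partial_jE,OE)}U+\ip{L_j(E,OE)}{\partial_jU}\Big).
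\]
Thus
\[
|N|\le C\int_\Omega|OE|\,\big(|U||\nabla E|+|E||\nabla U|\big).
\]
Let $p\ge4$ and $\frac1r=\frac12-\frac1p$. Interpolation between $L^2$
and $L^4$, followed by Ladyzhenskaya's inequality, gives
$\n{OE}_r\le C\n{OE}^{1-2/p}\n{\nabla E}^{2/p}$. By H\"older's
inequality and \eqref{Sob}, with $s=C\sqrt p\,m$,
\[
2|N|\le\tfrac12\,s\,\n{\nabla E}^{1+2/p}\n{OE}^{1-2/p}
\le\tfrac12\max\big\{\n{\nabla E},\ s^{p/(p-2)}\n{OE}\big\}^2 .
\]
Take $p=4+\ln^+m$. Then $s\le C\sqrt p\,e^p$, so $s^{4/(p-2)}\le C$ and
$s^{2p/(p-2)}\le Cs^2\le Cpm^2$.
\end{proof}

\subsection{Proofs of $L^2$ Convergence with Type 1 Interpolants}
Here $\theta=0$, so \eqref{L2} and \eqref{Na} give
\begin{equation}\label{L2 crude}
Y_0'+\tfrac12Y_1+\mu\n{OE}^2\le c_L^2ZY_0 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm all}, $L^2$ part]
Since $OE=E$, we have $Y_0'\le(c_L^2Z-\mu)Y_0$. By Proposition
\ref{prop bounds}, $\mu$ exceeds the upper long-time average of
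$c_L^2Z$. Hence $Y_0$ decays exponentially.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm abridged}, $L^2$ part]
For large $t$, \eqref{L2} and \eqref{Nb} give
\[
Y_0'\le-\tfrac12Y_1\le-2\pi^2Y_0 .
\]
The last assertion of the theorem holds because, by Proposition
\ref{prop bounds}, any $m$ with $m^2>CG^2e^{CG^2}$ is admissible.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm line}, $L^2$ part]
On Fourier modes with $k_2=0$ the projection $O$ is the identity. On the
others, incompressibility gives
$|\widehat{OE}(k)|=|k_2||\hat E(k)|/|k|$. So
$|\hat E(k)|\le|k||\widehat{OE}(k)|$ for all $k$, and the
Cauchy--Schwarz inequality yields $2\pi Y_0\le\n{\nabla E}\n{OE}$.
Therefore
\[
\tfrac12Y_1+\mu\n{OE}^2\ge2\pi\sqrt{2\mu}\,Y_0 .
\]
Since $2\pi\sqrt{2\mu}>\frac{\pi^2}4c_L^2G^2$, we conclude from
\eqref{L2 crude} as for Theorem \ref{thm all}.
\end{proof}

\subsection{Proof of $H^1$ Convergence with Type 1 Interpolants}

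\begin{proof}[\bf End of the proofs of Theorems
\ref{thm all}--\ref{thm line}]
In each case $Y_0$ decays exponentially, and $Z$ is bounded by
Proposition \ref{prop bounds}. Integrating \eqref{L2 crude} shows that
$\int_t^{t+1}Y_1$ decays exponentially. By \eqref{H1 crude} and
\eqref{UG},
\[
Y_1(t+1)\le\Big(\int_t^{t+1}Y_1\Big)
\exp\Big(K_1\int_t^{t+1}(Z^2+Y_1)\Big),
\]
and the last factor is bounded in $t$.
\end{proof}

\subsection{Proof of the Result for Type 2 Interpolants}
The term $Y_2/(2\mu)$ in \eqref{L2} will be absorbed by the dissipation
in \eqref{H1}, and the term $K_1Z^2Y_0$ in \eqref{H1} by the dissipation
in \eqref{L2}.

\begin{proof}[\bf Proof of Theorem \ref{thm T2}]
Take $K\ge\max\{K_0,16K_1^2\}$, and put $\lambda=K_1m^4$ and
$\Phi=\lambda Y_0+Y_1$. Then $2\lambda\le\mu$ and
\begin{equation}\label{Phi}
(1+\lambda)Y_0\le\Phi\le(1+\lambda)Y_1 .
\end{equation}
Since $Y_1(0)\le4m^2$, there is a maximal interval $[0,T_*)$, with
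$T_*>0$, on which $K_1Y_1<\mu$. On it, \eqref{L2}, \eqref{Nb} and
\eqref{H1} give
\begin{equation}\label{pair}
Y_0'+\tfrac12Y_1\le\frac{Y_2}{2\mu},\qquad
Y_1'+\tfrac14Y_2\le\lambda Y_0 .
\end{equation}
Adding $\lambda$ times the first inequality to the second, we obtain
\begin{equation}\label{decay}
\Phi'\le-\frac\lambda2Y_1+\lambda Y_0\le-\frac\lambda4Y_1
\le-\frac\lambda{4(1+\lambda)}\Phi .
\end{equation}

It remains to show that $T_*=\infty$. By \eqref{Phi} and \eqref{decay},
$Y_0(t)\le Y_1(0)\le4m^2$. Since $Y_1^2\le Y_0Y_2$, the second
inequality in \eqref{pair} implies
\[
Y_1'\le4K_1m^6-\frac{Y_1^2}{16m^2}.
\]
The right side is negative when $Y_1>8\sqrt{K_1}\,m^4$. Hence, on
$[0,T_*)$,
\[
K_1Y_1\le K_1\max\big\{4m^2,\ 8\sqrt{K_1}\,m^4\big\}\le\mu/2 .
\]
By continuity $T_*=\infty$. Now \eqref{decay} shows that $Y_1\le\Phi$
decays exponentially.
\end{proof}

\section{Concluding Remarks}
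The proofs of Theorems \ref{thm abridged} and \ref{thm T2} apply to any
orthogonal projection $O$ of $\mathbb R^4$ that satisfies
\eqref{structure}. This includes observing the vertical components, or
$w$ alone.

We do not know whether a threshold polynomial in $G$ holds for $\Oh$ and
$\Oe$ for every reference solution. By Theorem \ref{thm abridged}, it
would follow from a polynomial bound on
$\limsup_{t\to\infty}\n{\nabla U}$. For steady solutions Proposition
\ref{prop bounds} supplies such a bound, and the threshold is of order
$G^2\ln G$ for large $G$. For $\Oh$, Theorem \ref{thm line} locates the
difficulty in the shear modes $\varphi(x_1)e_2$. These are invisible to
the horizontal observations, so increasing $\mu$ does not damp them.

\section{Appendix}
We keep the normalization $\nu=1$.

\begin{proof}[\bf Proof of Proposition \ref{prop bounds}]
Testing \eqref{MHD} with $2U$ and using Poincar\'e's inequality gives
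\[
\frac d{dt}\n U^2+Z\le\frac{\n F^2}{4\pi^2}.
\]
Averaging in time proves the first bound. As $Z\ge4\pi^2\n U^2$, the
same inequality gives $\limsup\n U^2\le CG^2$, and then
$\limsup\int_t^{t+1}Z\le CG^2$. By \eqref{commutator},
\[
|\ip{B(U,U)}{\Delta U}|\le C\n{\nabla U}\n{\nabla U}_4^2
\le CZ\n{\Delta U}.
\]
Testing \eqref{MHD} with $-2\Delta U$ therefore gives
$Z'\le CZ^2+\n F^2$. The second bound follows from \eqref{UG} with
$a=CZ$.
\end{proof}

\begin{proof}[\bf Existence and uniqueness for System \ref{sys DA}]
It suffices to solve \eqref{error} for the given $U$. Let $E_n$ be its
Fourier--Galerkin approximations. We have only tested with $E$ and
$\Delta E$, so all the estimates above hold for $E_n$. Fix $T>0$. For
type 1 interpolants, \eqref{L2 crude} bounds $Y_0$ and $\int_0^TY_1$,
and then \eqref{H1 crude} bounds $Y_1$ on $[0,T]$. For type 2
interpolants, the proof of Theorem \ref{thm T2} bounds $Y_1$. In both
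cases \eqref{H1 crude} then bounds $\int_0^TY_2$. These bounds do not
depend on $n$.

Thus $E_n$ exists globally and is bounded in
$L^\infty(0,T;V)\cap L^2(0,T;H^2)$. Since $I_h:H^2\to L^2$ is bounded,
the equation bounds $\partial_tE_n$ in $L^2(0,T;H)$. By the Aubin--Lions
lemma, a subsequence converges strongly in $L^2(0,T;V)$ and weakly in
$L^2(0,T;H^2)$. This is enough to pass to the limit in every term, and
the limit is a strong solution. Any strong solution has
$\partial_tE\in L^2(0,T;H)$, so $Y_0$ and $Y_1$ are absolutely
continuous and the energy computations apply to it.

The difference of two strong solutions of System \ref{sys DA} solves
\eqref{error}, with the first of them in place of $U$. The proof of
Lemma \ref{lem energy} did not use the equation for $U$, so
\eqref{H1 crude} holds for this difference, with a locally bounded
coefficient. Uniqueness follows from Gr\"onwall's inequality.
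\end{proof}

\end{document}
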